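\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathcal C}
\newcommand{\bC}{\mathbb C}
\newcommand{\iu}{\mathrm i}
\DeclareMathOperator{\pot}{pot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectral polynomials of the Heun equation]
{A short proof of the Shapiro--Tater theorem on spectral polynomials of the Heun equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the linear polynomials $V$ for which the Heun equation $QS''+PS'+VS=0$ has a polynomial solution of degree $n$. B.~Shapiro and M.~Tater showed that the limiting distribution of their roots, if it exists, is an inverse balayage of each of three explicit measures supported on elliptic domains. We prove this by one elementary induction on the ratios of consecutive minors of a tridiagonal matrix. The induction locates the roots and computes their limiting potential at the same time, and it does not assume that the limiting distribution exists. We also obtain the differential equation for the Cauchy transform from the recurrence for Legendre polynomials.
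\end{abstract}

\maketitle

\section{Introduction and Main Results}

The \emph{Heun equation} is
\begin{equation}\label{eq:heun}
Q(z)S''(z)+P(z)S'(z)+V(z)S(z)=0,
\end{equation}
where $Q,P,V$ are complex polynomials with $\deg Q=3$, $\deg P\le2$ and $\deg V\le1$. Given $Q$ and $P$, Heine \cite{He} and Stieltjes \cite{St} asked for which $V$ it has a polynomial solution of degree $n$. For large $n$ there are $n+1$ such $V$, counted with multiplicity, and each has one root. The monic polynomial with these roots $t_{n,1},\dots,t_{n,n+1}$ is the \emph{spectral polynomial} $Sp_n(\lambda)$. As in \cite{ShT}, it is the determinant of the linear system for the coefficients of $S$, and this fixes the multiplicities; see \S\ref{sec:main}. Its \emph{root-counting measure} is
$$\mu_n=\frac1{n+1}\sum_{j=1}^{n+1}\delta_{t_{n,j}}.$$
We denote the logarithmic potential and the Cauchy transform of a compactly supported measure $\nu$ by
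$$\pot_\nu(\lambda)=\int\log|\lambda-z|\,d\nu(z),\qquad
\C_\nu(\lambda)=\int\frac{d\nu(z)}{\lambda-z}.$$

Shapiro and Tater \cite{ShT} conjectured that $\mu_n$ converges to a measure $\mu$ carried by three arcs joining the roots of $Q$. This was later established in \cite{STT}; see also \cite{MFR}. The main theorem of \cite{ShT} takes the existence of $\mu$ as a hypothesis and identifies its exterior potential with that of the following measures.

\subsection{The measures $M_i$}
Let $a_i,a_j,a_k$ be the three roots of $Q$, not necessarily distinct. Let $E_i$ be the ellipse through $a_i$ with foci $a_j,a_k$. It bounds the closed domain
$$\tilde E_i=\{z:\ |z-a_j|+|z-a_k|\le|a_i-a_j|+|a_i-a_k|\}.$$
Let $a_i^*$ be the point of $E_i$ opposite to $a_i$. For $\theta\in[0,1]$ let $J_\theta$ be the chord of $E_i$ that is parallel to the tangent at $a_i$ and has midpoint $a_i+\theta^2(a_i^*-a_i)$. Then $M_i$ is the average over $\theta\in[0,1]$ of the arcsine measures of the chords $J_\theta$.

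To write this out, translate $a_i$ to the origin and divide \eqref{eq:heun} by a constant, so that
$$Q(z)=z^3+vz^2+wz .$$
Fix $u$ with $u^2=-w$ and put
$$\xi(\theta)=-v\theta^2,\qquad b(\theta)=u\theta\sqrt{1-\theta^2},\qquad
\psi(\theta)=b(\theta)^2=-w\theta^2(1-\theta^2).$$
By Lemma~\ref{lm:ellipse} below, $J_\theta=[\xi(\theta)-2b(\theta),\,\xi(\theta)+2b(\theta)]$. Thus
\begin{equation}\label{eq:M}
\int f\,dM_i=\int_0^1\frac1\pi\int_0^\pi f\bigl(\xi(\theta)+2b(\theta)\cos\varphi\bigr)\,d\varphi\,d\theta .
\end{equation}
If $a_i\in[a_j,a_k]$, the ellipse collapses to the segment $[a_j,a_k]$, and we take these formulas as the definitions of $J_\theta$ and $M_i$.

\medskip
We prove the two main results of \cite{ShT}, numbered 2 and 3 in its arXiv version. The first is stated here in an unconditional form.

\begin{theorem}\label{th:main}
For any $Q$ and $P$ as above and each $i\in\{1,2,3\}$ the following hold.
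\begin{itemize}
\item[(a)] For every $\delta>0$ and all large $n$, the zeros of $Sp_n$ lie within distance $\delta$ of $\tilde E_i$.
\item[(b)] $\pot_{\mu_n}\to\pot_{M_i}$ and $\C_{\mu_n}\to\C_{M_i}$ locally uniformly in $\bC\setminus\tilde E_i$.
\end{itemize}
Consequently, if $\mu$ is the weak limit of $\{\mu_n\}$, or of any subsequence, then $\mu$ is an inverse balayage of $M_i$. That is, $\supp\mu\subset\supp M_i=\tilde E_i$, and the two measures have the same potential and the same Cauchy transform in $\bC\setminus\tilde E_i$.
\end{theorem}

\begin{theorem}\label{th:ode}
For each $i\in\{1,2,3\}$ the function $\C=\C_{M_i}$ satisfies in $\bC\setminus\tilde E_i$ the equation
\begin{equation}\label{eq:ode}
Q(z)\C''(z)+Q'(z)\C'(z)+\frac{Q''(z)}8\,\C(z)+\frac{Q'''(z)}{24}=0 .
\end{equation}
\end{theorem}

The proof of the first theorem in \cite{ShT} rests on a complex analogue of a theorem of Kuijlaars and Van Assche \cite{KvA}, which is stated there without proof; see also \cite[Appendix II]{ShT2}. The simplest complete argument known to us is contained in Shapiro's recent paper \cite{Sh2}, which also treats operators of higher order. It computes the limits of traces of matrix powers by summing over closed paths, and this gives the potential near infinity. It then quotes the localization theorem of \cite{Sh1} and uses normal families to extend the convergence inward.

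The proof below needs no traces, no localization theorem and no continuation from infinity. For any $\lambda$ outside the ellipse, the ratios of consecutive minors are produced by maps with a slowly moving attracting fixed point. Since $\psi(0)=0$, the first ratio is \emph{equal} to this fixed point, and one inequality keeps all later ratios close to it. Both (a) and (b) follow at once.

The tridiagonal determinant is taken from \cite{BSh,ShT}, and the idea of averaging ratio limits is that of \cite{KvA}; see \cite{CY} for recent work on such limits. Following a dominant characteristic root is a classical device, found in Poincar\'e's theorem \cite{Poi} and in the discrete WKB method \cite{GBV}. The closest estimate we know is the invariant cone of Giandinoto and Shapiro \cite[\S2]{GS}. They apply it to blocks with almost constant coefficients and then glue the blocks together, a step that is not needed here. For Theorem~\ref{th:ode}, a computation of moments replaces the reduction of elliptic integrals in \cite{ShT}. The homogeneous form of \eqref{eq:ode} appeared in \cite{BSh}, for $Q$ with real roots. None of the cited results is used in the proofs.

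\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

We keep the normalization $Q=z^3+vz^2+wz$ and drop the index $i$. The only geometric fact needed is that the segments $J_\theta$ fill $\tilde E=\supp M$. It is checked in Lemma~\ref{lm:ellipse} at the end of the section.

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{The recurrence.} Write $P=\alpha z^2+\beta z+\gamma$ and $\tau_m=m(m-1+\alpha)$. Let $n>|\alpha|+1$, so that $\tau_n\ne\tau_m$ for $0\le m<n$; in particular $\tau_n\neq0$. If \eqref{eq:heun} has a solution of degree $n$, the coefficient of $z^{n+1}$ shows that $V=-\tau_n(z-\lambda)$ for some $\lambda$. The operator $TS=\tau_n^{-1}(QS''+PS')-(z-\lambda)S$ acts by
$$Tz^m=\Bigl(\frac{\tau_m}{\tau_n}-1\Bigr)z^{m+1}
+\Bigl(\lambda+\frac{vm(m-1)+\beta m}{\tau_n}\Bigr)z^m
+\frac{wm(m-1)+\gamma m}{\tau_n}\,z^{m-1}.$$
So $T$ preserves the space of polynomials of degree at most $n$, and every nonzero element of its kernel in this space has degree exactly $n$. The spectral polynomial $Sp_n(\lambda)$ is the determinant of $T$ on this space.

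Let $D_m$ be the principal minor of $T$ corresponding to $1,z,\dots,z^m$. Then $D_{-1}=1$, $D_0=\lambda$, $D_n=Sp_n(\lambda)$, and, since the matrix is tridiagonal,
\begin{equation}\label{eq:rec}
D_m=(\lambda-\xi_{n,m})D_{m-1}-\psi_{n,m}D_{m-2},\qquad 1\le m\le n.
\end{equation}
Here, uniformly in $m$,
\begin{equation}\label{eq:coef}
\begin{split}
\xi_{n,m}&=-\frac{vm(m-1)+\beta m}{\tau_n}=\xi(m/n)+O(1/n),\\
\psi_{n,m}&=\Bigl(\frac{\tau_{m-1}}{\tau_n}-1\Bigr)\frac{wm(m-1)+\gamma m}{\tau_n}=\psi(m/n)+O(1/n).
\end{split}
\end{equation}

\smallskip
\emph{The fixed point.} For $\theta\in[0,1]$ and $\lambda\notin\tilde E$ consider the equation
\begin{equation}\label{eq:char}
\rho^2-(\lambda-\xi(\theta))\rho+\psi(\theta)=0 .
\end{equation}
Its roots have product $b^2$. If their moduli were equal, they would be $be^{\pm\iu\varphi}$ with $\varphi$ real, and then $\lambda=\xi+2b\cos\varphi\in J_\theta\subset\tilde E$. Hence the root $\rho=\rho(\theta,\lambda)$ of larger modulus is well defined and continuous, and
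$$|\rho|>|b|,\qquad |\rho|\ge\tfrac12|\lambda-\xi|,\qquad \rho(0,\lambda)=\lambda .$$
By \eqref{eq:char},
$$\lambda-\xi-2b\cos\varphi=\rho\,\bigl(1-be^{\iu\varphi}/\rho\bigr)\bigl(1-be^{-\iu\varphi}/\rho\bigr).$$
The mean of $\log|1-ce^{\iu\varphi}|$ over the circle is zero when $|c|<1$. Therefore \eqref{eq:M} gives
\begin{equation}\label{eq:pot}
\pot_M(\lambda)=\int_0^1\log|\rho(\theta,\lambda)|\,d\theta,\qquad\lambda\notin\tilde E.
\end{equation}

\smallskip
\emph{The induction.} Fix $\delta>0$ and let $K=\{\lambda:\dist(\lambda,\tilde E)\ge\delta\}$. On $[0,1]\times K$ the functions $1/\rho$ and $h=\psi/\rho^2$ are continuous and tend to $0$ as $\lambda\to\infty$, uniformly in $\theta$. Also $|h|<1$. Hence $1/\rho$ is bounded and uniformly continuous there, and $\kappa:=\sup|h|<1$. Write $\rho_m,h_m$ for the values at $\theta=m/n$. By \eqref{eq:coef} and \eqref{eq:char},
\begin{equation}\label{eq:approx}
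\frac{\lambda-\xi_{n,m}}{\rho_m}=1+h_m+o(1),\qquad
\frac{\psi_{n,m}}{\rho_m\rho_{m-1}}=h_m+o(1)
\end{equation}
as $n\to\infty$, uniformly in $1\le m\le n$ and $\lambda\in K$.

Fix $0<\varepsilon<1-\kappa$. We claim that for all large $n$ and all $\lambda\in K$ the numbers
$$x_m=\frac{D_m}{\rho_mD_{m-1}},\qquad 0\le m\le n,$$
are defined and satisfy $|x_m-1|\le\varepsilon$. Indeed, $x_0=1$. If the claim holds up to $m-1$, then $D_{m-1}\ne0$. Dividing \eqref{eq:rec} by $\rho_mD_{m-1}$ and using \eqref{eq:approx}, we get
$$x_m=1+h_m+o(1)-\frac{h_m+o(1)}{x_{m-1}} .$$
Since $|x_{m-1}|\ge1-\varepsilon$, it follows that
$$|x_m-1|\le|h_m|\,\frac{|x_{m-1}-1|}{|x_{m-1}|}+o(1)\le\frac{\kappa}{1-\varepsilon}\,\varepsilon+o(1).$$
Here $\kappa/(1-\varepsilon)<1$, and the error term is uniform in $m$ and $\lambda$. So the right-hand side is at most $\varepsilon$ once $n$ exceeds a bound independent of $m$ and $\lambda$. This proves the claim.

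\smallskip
\emph{Conclusion.} For large $n$ and $\lambda\in K$ we now have $Sp_n(\lambda)=\prod_{m=0}^n\rho_mx_m\neq0$, which is (a). Taking logarithms,
$$\Bigl|\pot_{\mu_n}(\lambda)-\frac1{n+1}\sum_{m=0}^n\log|\rho(m/n,\lambda)|\Bigr|\le-\log(1-\varepsilon).$$
These Riemann sums converge to \eqref{eq:pot} uniformly on compact subsets of $K$. As $\varepsilon$ and $\delta$ are arbitrarily small, the potentials converge as stated in (b). They are harmonic, so their derivatives $\C_{\mu_n}=2\,\partial\pot_{\mu_n}/\partial\lambda$ converge as well.

Finally, by (a) any weak limit $\mu$ of a subsequence is a probability measure supported in $\tilde E=\supp M$. For $\lambda\notin\tilde E$ the kernels $\log|\lambda-z|$ and $1/(\lambda-z)$ are continuous in $z$ near $\tilde E$. Hence (a) and (b) give $\pot_\mu(\lambda)=\pot_M(\lambda)$ and $\C_\mu(\lambda)=\C_M(\lambda)$.
\end{proof}

\begin{lemma}\label{lm:ellipse}
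The union of the segments $[\xi(\theta)-2b(\theta),\,\xi(\theta)+2b(\theta)]$, $0\le\theta\le1$, is $\tilde E$, and this is the support of the measure \eqref{eq:M}. If $E$ is nondegenerate, these segments are the chords $J_\theta$ described in the introduction.
\end{lemma}

\begin{proof}
The real affine map $L(x+\iu y)=-\frac v2(1-x)+uy$ sends the vertical chord $x=1-2\theta^2$, $|y|\le2\theta\sqrt{1-\theta^2}$ of the closed unit disk onto the segment with parameter $\theta$. So the union of the segments is the image of the disk. In complex notation,
$$L(\zeta)=-\frac v2+p\zeta+q\bar\zeta,\qquad p=\frac v4-\frac{\iu u}2,\quad q=\frac v4+\frac{\iu u}2 .$$
The map $\zeta\mapsto p\zeta+q\bar\zeta$ takes the unit circle onto an ellipse, possibly degenerate, with foci $\pm2\sqrt{pq}$. (Rotating both planes, one may assume $p,q\ge0$, and then the semiaxes are $p+q$ and $|p-q|$.) Since $4pq=v^2/4-w$, the image of the circle under $L$ has the roots of $z^2+vz+w$ as its foci. It passes through $L(1)=0$, so it is $E$, and the image of the disk is $\tilde E$.

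If $E$ is nondegenerate, $L$ is invertible and takes vertical lines to lines parallel to the tangent at $L(1)=0$. The opposite point is $L(-1)=-v$, and the midpoints $-v\theta^2$ are as required. In all cases, \eqref{eq:M} is the image of normalized Lebesgue measure on $[0,1]\times[0,\pi]$ under a continuous map onto $\tilde E$, so its support is $\tilde E$.
\end{proof}

\section{Proof of Theorem~\ref{th:ode}}

We first compute the moments $s_k=\int z^k\,dM$. Write $(a)_k=a(a+1)\cdots(a+k-1)$, and define $c_k$ and $d_k$ by
$$F(t)=(1+vt+wt^2)^{-1/2}=\sum_{k\ge0}c_kt^k,\qquad d_k=\frac{k!}{(3/2)_k}.$$
The $c_k$ are the Legendre polynomials in homogeneous form.

\begin{lemma}\label{lm:moments}
For all $k\ge0$ one has $s_k=d_kc_k$.
\end{lemma}

\begin{proof}
Expand $(\xi+2b\cos\varphi)^k$ in \eqref{eq:M}. Odd powers of $\cos\varphi$ have mean zero, and
$$\frac1\pi\int_0^\pi(2\cos\varphi)^{2j}d\varphi=\binom{2j}{j},\qquad
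\int_0^1\theta^{2(k-j)}(1-\theta^2)^j\,d\theta=\frac{j!\,(1/2)_{k-j}}{(3/2)_k},$$
the second being a Beta integral. Hence
$$s_k=\sum_{0\le j\le k/2}\frac{k!}{(k-2j)!\,j!^2}\int_0^1\xi^{k-2j}\psi^j\,d\theta
=d_k\sum_{0\le j\le k/2}\frac{(1/2)_{k-j}}{(k-2j)!\,j!}\,(-v)^{k-2j}(-w)^j .$$
The last sum is the coefficient of $t^k$ in $F(t)=\sum_{l\ge0}\frac{(1/2)_l}{l!}(-vt-wt^2)^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ode}]
Put $c_{-1}=s_{-1}=0$. The identity $(1+vt+wt^2)F'+(\frac v2+wt)F=0$ gives Legendre's recurrence
$$(k+1)c_{k+1}+(k+\tfrac12)v\,c_k+kw\,c_{k-1}=0,\qquad k\ge0 .$$
Multiply it by $(k+\frac12)d_k$, and use Lemma~\ref{lm:moments} together with $(l+\frac12)d_l=l\,d_{l-1}$ for $l\ge1$. This yields
\begin{equation}\label{eq:momrec}
\bigl((k+1)^2-\tfrac14\bigr)s_{k+1}+(k+\tfrac12)^2v\,s_k+k^2w\,s_{k-1}=0,\qquad k\ge0 .
\end{equation}
On the other hand, the operator $\mathcal Lf=(Qf')'+\frac18Q''f$ satisfies
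$$\mathcal Lz^{-k-1}=(k^2-\tfrac14)z^{-k}+(k+\tfrac12)^2v\,z^{-k-1}+(k+1)^2w\,z^{-k-2}.$$
Apply it to the expansion $\C(z)=\sum_{k\ge0}s_kz^{-k-1}$ at infinity. For $k\ge0$ the coefficient of $z^{-k-1}$ in $\mathcal L\C$ is the left-hand side of \eqref{eq:momrec}. Only the constant term $-s_0/4=-Q'''/24$ survives. Thus \eqref{eq:ode} holds near infinity, and by the identity theorem it holds in the connected set $\bC\setminus\tilde E$. Translating $z$ or multiplying $Q$ by a constant does not change the form of \eqref{eq:ode}, so our normalization loses no generality.
\end{proof}

\section{Final remarks}

The induction in \S\ref{sec:main} uses little about the Heun equation. Suppose that in \eqref{eq:rec} we have $D_{-1}=1$ and $D_0=\lambda-\xi_{n,0}$, and that the coefficients are $\xi(m/n)+o(1)$ and $\psi(m/n)+o(1)$, uniformly in $m$, for continuous complex functions $\xi,\psi$ with $\psi(0)=0$. Then $x_0=1+o(1)$, and the same argument proves (a) and (b) with $\tilde E$ replaced by the union of the segments $[\xi-2\sqrt\psi,\,\xi+2\sqrt\psi]$.

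Like the theorem of \cite{ShT}, Theorem~\ref{th:main} describes potentials only outside the ellipses. The sharper localization of the zeros near the convex hull of the roots of $Q$ is in \cite{Sh1}. The weak convergence of $\mu_n$ and the shape of the limiting arcs require other methods, for which we refer to \cite{STT,MFR}.

\begin{thebibliography}{99}

\bibitem{BSh} J.~Borcea and B.~Shapiro, \emph{Root asymptotics of spectral polynomials for the Lam\'e operator}, Comm. Math. Phys. \textbf{282} (2008), 323--337.

\bibitem{CY} K.~Castillo and S.~Yakubovich, \emph{Elementary ratio and zero limits for varying recurrences}, arXiv:2610.19930.

\bibitem{GBV} J.~S.~Geronimo, O.~Bruno and W.~Van Assche, \emph{WKB and turning point theory for second-order difference equations}, Oper. Theory Adv. Appl. \textbf{154} (2004), 101--138.

\bibitem{GS} D.~Giandinoto and B.~Shapiro, \emph{Structured perturbations of tridiagonal twisted Toeplitz matrices}, arXiv:2604.20617.

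\bibitem{He} E.~Heine, \emph{Handbuch der Kugelfunctionen}, vol.~1, Reimer, Berlin, 1878.

\bibitem{KvA} A.~B.~J.~Kuijlaars and W.~Van Assche, \emph{The asymptotic zero distribution of orthogonal polynomials with varying recurrence coefficients}, J. Approx. Theory \textbf{99} (1999), 167--197.

\bibitem{MFR} A.~Mart\'inez-Finkelshtein and E.~A.~Rakhmanov, \emph{On asymptotic behavior of Heine--Stieltjes and Van Vleck polynomials}, arXiv:0903.2614.

\bibitem{Poi} H.~Poincar\'e, \emph{Sur les \'equations lin\'eaires aux diff\'erentielles ordinaires et aux diff\'erences finies}, Amer. J. Math. \textbf{7} (1885), 203--258.

\bibitem{Sh1} B.~Shapiro, \emph{Algebro-geometric aspects of Heine--Stieltjes theory}, arXiv:0812.4193.

\bibitem{Sh2} B.~Shapiro, \emph{Van Vleck spectra of high-order Heun operators: finite-band universality and exterior asymptotics}, arXiv:2607.02700.

\bibitem{STT} B.~Shapiro, K.~Takemura and M.~Tater, \emph{On spectral polynomials of the Heun equation. II}, arXiv:0904.0650.

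\bibitem{ShT} B.~Shapiro and M.~Tater, \emph{On spectral polynomials of the Heun equation. I}, arXiv:0812.2321.

\bibitem{ShT2} B.~Shapiro and M.~Tater, \emph{On spectral asymptotic of quasi-exactly solvable quartic}, arXiv:1412.3026.

\bibitem{St} T.~J.~Stieltjes, \emph{Sur certains polyn\^omes qui v\'erifient une \'equation diff\'erentielle lin\'eaire du second ordre et sur la th\'eorie des fonctions de Lam\'e}, Acta Math. \textbf{6} (1885), 321--326.

\end{thebibliography}

\end{document}
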